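\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{AssumptionA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}

\title{A Short Proof of Adaptive Estimation \\ of Convex Sets and Polytopes from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A convex subset of $[0,1]^d$ is observed through $n$ noisy values of its indicator function. Brunel proved that a single estimator has risk of order at most $r\ln n/n$ when the set is a polytope with $r$ vertices, and at most $(\ln n/n)^{2/(d+1)}$ in every case. We give a short, self-contained proof for the same estimator. One sum over the subsets of a grid controls all the least squares estimators simultaneously, and adaptation then follows sample by sample from the triangle inequality. The geometry uses only Fubini's theorem and nearest points. The argument also gives an oracle inequality for arbitrary Borel sets. We include direct proofs of the accompanying deviation inequalities and minimax lower bounds.
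\end{abstract}

\section{Introduction}

\subsection{Definitions and notations}

Fix integers $d,n\geq2$. An unknown Borel set $G\subseteq[0,1]^d$ generates the data
\[
Y_i=I(X_i\in G)+\xi_i,\qquad i=1,\ldots,n.
\]
The observed design points $X_i$ are i.i.d.\ and uniform on $[0,1]^d$. The errors $\xi_i$ are i.i.d.\ and independent of the design. The upper bounds use the following condition.

\begin{AssumptionA}
For a given $\sigma>0$ and all $u\in\R$, we have $\E e^{u\xi_1}\leq e^{u^2\sigma^2/2}$.
\end{AssumptionA}

We write $|\cdot|$ for volume, $\|\cdot\|$ for the Euclidean norm and $\#$ for cardinality. The compact convex subsets of $[0,1]^d$ with nonempty interior form the class $\mathcal C_d=\mathcal P_\infty$. Among them, the polytopes with at most $r$ vertices form the class $\mathcal P_r$, where $r\geq d+1$. The minimax risk of a class $\mathcal C$ is
\[
\mathcal R_n(\mathcal C)=\inf_{\hat G}\sup_{G\in\mathcal C}\E_G|\hat G\triangle G|,
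\]
where $\hat G$ ranges over all measurable set estimators. Three constants recur:
\[
\kappa=1-e^{-1/(8\sigma^2)},\qquad \lambda=e^{3/(8\sigma^2)},\qquad C_1=\exp(2^d+2d\lambda).
\]

\subsection{Former results and contributions}

The minimax theory of set estimation was developed by Korostelev and Tsybakov \cite{KT} and Mammen and Tsybakov \cite{MT}; see \cite{survey} for a survey of the convex case. In the present model, Brunel \cite{B} found the rate $\ln n/n$ for polytopes, and used Lepski's rule \cite{L} to adapt to the number of vertices. His later work \cite{B16} applies the same rule to the support of a density. Han \cite{Han} used chaining to show that least squares over all convex bodies attains the rate $n^{-2/(d+1)}$ for $d\geq4$ and Gaussian errors. That result does not address adaptation to polytopes.

The only proof of the adaptation theorem that we know is the one in \cite{B}. It establishes two deviation inequalities, integrates them, and splits the risk according to whether the rule selects too many vertices. The probability of that event requires a further union bound. Its geometric inputs are the Steiner formula and a volume approximation theorem (see \cite{GMR}), both quoted without proof.

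We prove the adaptation theorem, Theorem \ref{adapt} below, directly from three short lemmas, which are proved in full. We also recover the other four theorems of \cite{B}, none of which is needed for adaptation. Theorems are numbered as in the November 2012 version of \cite{B}.

Several ideas are borrowed. The estimators and the exponential moment of a single observation come from \cite{B}. Weighting candidates by their complexity is standard in penalized estimation \cite{BC,BBM}. Examining the last rejected index is classical for Lepski's rule \cite{LMS}. Deterministic analyses of that rule appear in \cite{Mathe}, and bounds with a random remainder appear in \cite{GL} for a modified rule. Projecting a net onto a convex body is the construction of Dudley \cite{D} and Bronshtein and Ivanov \cite{BI}; we replace the usual estimates of angles (see \cite{HJ}) by completing a square. The lower bounds keep the disjoint simplices and the removal of caps used in \cite{B}. They are direct forms of Fano's argument for random variables \cite{GMS} and of Assouad's argument \cite{T}.

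Sections 2 to 4 contain the statements, and Section 5 compares the two proofs. The theorems are proved in Section 6 and the lemmas in Section 7.

\section{Estimation of Convex Polytopes}

\subsection{Upper bound}

Let $\Lambda=\{0,1/n,\ldots,1\}^d$ and $\mathcal P_r^{(n)}=\{\conv V: V\subseteq\Lambda,\ 1\leq\#V\leq r\}$. The least squares estimator of \cite{B} is
\[
\hat P_n^{(r)}\in\underset{P\in\mathcal P_r^{(n)}}{\operatorname{argmin}}\ \mathcal A(P),
\qquad \mathcal A(P)=\sum_{i=1}^n\big(Y_i-I(X_i\in P)\big)^2,
\]
with ties broken in any measurable way. Denote the approximation error by
\[
b_r(G)=\min_{Q\in\mathcal P_r^{(n)}}|Q\triangle G|.
\]
The first lemma is the probabilistic part of all the upper bounds.

\begin{lemma}\label{key}
Under Assumption A, for each Borel set $G\subseteq[0,1]^d$ and each $r\geq d+1$, there is a random variable $W\geq0$ with $\E_Ge^W\leq\exp(2^d+\lambda nb_r(G))$ such that, for every sample,
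\[
\kappa n|\hat P_n^{(s)}\triangle G|\leq ds\ln n+W\qquad\text{for all } s\geq r.
\]
\end{lemma}

\begin{lemma}\label{round}
If $P$ is the convex hull of at most $r$ points of $[0,1]^d$, then $b_r(P)\leq2d/n$.
\end{lemma}

\begin{theorem}\label{polyup}
Under Assumption A, for all integers $r\geq d+1$ and all $x>0$,
\[
\sup_{P\in\mathcal P_r}\PP_P\Big[n\Big(|\hat P_n^{(r)}\triangle P|-\frac{dr\ln n}{\kappa n}\Big)\geq x\Big]\leq C_1e^{-\kappa x}.
\]
\end{theorem}

The statement in \cite{B} has $2dr$ in place of $dr$.

\subsection{Lower bound}

\begin{theorem}\label{polylow}
If the errors have law $\mathcal N(0,\sigma^2)$, then
\[
\liminf_{n\to\infty}\ \frac n{\ln n}\,\inf_{r\geq d+1}\mathcal R_n(\mathcal P_r)\geq\frac{\sigma^2}4.
\]
\end{theorem}

Hence the minimax rate is $\ln n/n$ for each fixed $r$. The constant obtained in \cite{B}, also for large $n$, is $(\frac12-\frac{\ln2}{2\ln3})^2\sigma^2<\sigma^2/4$.

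\section{Estimation of General Convex Sets}

\subsection{Upper bound}

\begin{lemma}\label{approx}
If $G\in\mathcal C_d$ and $r\geq d+1$, then $b_r(G)\leq2d/n+128d^2r^{-2/(d-1)}$.
\end{lemma}

To balance this error against $r\ln n/n$, put
\[
\nu_n=\Big(\frac n{\ln n}\Big)^{\frac{d-1}{d+1}},\qquad
\psi_n=\Big(\frac{\ln n}n\Big)^{\frac2{d+1}},\qquad
R_n=\max(d+1,\lfloor\nu_n\rfloor).
\]
This is the choice $\lfloor\nu_n\rfloor$ of \cite{B}, with a maximum added so that the estimators are also defined for small $n$. We have $\nu_n/2\leq R_n\leq(d+1)\nu_n$ and $\psi_n=\nu_n\ln n/n=\nu_n^{-2/(d-1)}$. Consequently, for $G\in\mathcal C_d$,
\begin{equation}\label{balance}
\frac{R_n\ln n}n\leq(d+1)\psi_n,\qquad b_{R_n}(G)\leq\frac{2d}n+512d^2\psi_n.
\end{equation}

\begin{theorem}\label{convup}
Under Assumption A, with $C_3=(d(d+1)+512d^2\lambda)/\kappa$ and for all $x>0$,
\[
\sup_{G\in\mathcal C_d}\PP_G\Big[n\big(|\hat P_n^{(R_n)}\triangle G|-C_3\psi_n\big)\geq x\Big]\leq C_1e^{-\kappa x}.
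\]
\end{theorem}

Integrating the tails in Theorems \ref{polyup} and \ref{convup} bounds the $q$-th moments of the losses by constant multiples of $(r\ln n/n)^q$ and $\psi_n^q$, for every $q>0$.

\subsection{Lower bound}

\begin{theorem}\label{convlow}
There is $c_d>0$, depending only on $d$, such that $\mathcal R_n(\mathcal C_d)\geq c_dn^{-2/(d+1)}$ for every $n$ and every law of the errors.
\end{theorem}

In \cite{B} this is stated for Gaussian errors, with a constant that also depends on $\sigma$.

\section{Adaptive estimation}

Fix $C_2\in[\kappa,2\kappa]$ and let $\tau=6d\ln n/(C_2n)$. Define $\hat P_n^{adapt}=\hat P_n^{(\hat r)}$, where
\[
\hat r=\min\Big\{r\in\{d+1,\ldots,R_n\}:\ |\hat P_n^{(r)}\triangle\hat P_n^{(s)}|\leq\tau s\ \text{ for } r\leq s\leq R_n\Big\}.
\]
The index $R_n$ always qualifies. This is the estimator of \cite{B}. The value printed there is $C_2=1-e^{-1/(4\sigma^2)}=\kappa(2-\kappa)$, while the computation leading to it gives $\kappa$. Our range for $C_2$ covers both.

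\begin{theorem}\label{adapt}
Let Assumption A hold, and put $\phi_{n,r}=\min(r\ln n/n,\psi_n)$. There is a constant $C_5$, depending only on $d$ and $\sigma$, such that for all $n\geq2$,
\begin{equation}\label{main}
\sup_{d+1\leq r\leq\infty}\ \sup_{G\in\mathcal P_r}\E_G\Big[\phi_{n,r}^{-1}|\hat P_n^{adapt}\triangle G|\Big]\leq C_5.
\end{equation}
Moreover, for every Borel set $G\subseteq[0,1]^d$ and every $r\in\{d+1,\ldots,R_n\}$,
\begin{equation}\label{oracle}
\E_G|\hat P_n^{adapt}\triangle G|\leq\frac{3\lambda}\kappa\,b_r(G)+\frac{8dr\ln n+3\cdot2^d}{\kappa n}.
\end{equation}
\end{theorem}

\section{Discussion}

The main simplification is that the probability of selecting too many vertices is never estimated. The remainder $W$ in Lemma \ref{key} is the same for all indices $s\geq r$. If the rule goes beyond $r$, the last failed comparison bounds $\hat r\ln n$ by a multiple of $W$, and the loss is then at most a multiple of $W/n$. So only $\E_GW$ matters. This removes the two deviation inequalities, their integration and the second union bound from the proof of adaptation. It also treats polytopes and general convex sets by one argument, since $G$ need not belong to any of the models.

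On the geometric side, enlarging a set one coordinate at a time replaces the Steiner formula, and the inequality \eqref{square} replaces the quoted approximation theorem. That theorem has a sharper constant, of order $d|G|$ instead of $d^2$. The difference does not affect the statements of \cite{B}, whose constants may depend on $d$. The lower bounds need neither packings of the sphere nor Hellinger distances, and the plane is no longer a separate case.

As in \cite{B}, the threshold depends on $\sigma$, and Theorems \ref{convup} and \ref{convlow} differ by a logarithmic factor.

\section{Proofs}

\paragraph{Proof of Theorems \ref{polyup} and \ref{convup}}
Lemma \ref{key} with $s=r$, and Markov's inequality for $e^W$, give
\[
\PP_G\big[\kappa n|\hat P_n^{(r)}\triangle G|\geq dr\ln n+t\big]\leq\exp\big(2^d+\lambda nb_r(G)-t\big).
\]
For Theorem \ref{polyup}, take $t=\kappa x$ and use Lemma \ref{round}. For Theorem \ref{convup}, take $r=R_n$ and $t=\kappa x+512d^2\lambda n\psi_n$, and use \eqref{balance}. \hfill$\blacksquare$

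\paragraph{Proof of Theorem \ref{polylow}}
The classes are nested, so it suffices to treat $r=d+1$. Let $M=\lceil2n/(d!\,\sigma^2\ln n)\rceil$ and cut the cube into $M+1$ equal slabs. They contain simplices $T_0,\ldots,T_M$ with disjoint interiors and common volume $h=1/(d!(M+1))$. Write $\E_j$ for $\E_{T_j}$.

Given an estimator $\hat G$, put $\theta=h^{-1}\max_j\E_j|\hat G\triangle T_j|$. Then $\sum_{j\geq1}\E_0|\hat G\cap T_j|\leq\theta h$. So for some $j\geq1$, the variable $U=|\hat G\cap T_j|/h\in[0,1]$ satisfies
\[
\E_0U\leq\theta/M,\qquad \E_jU\geq1-\theta.
\]
The log-likelihood ratio $\ell=\ln(d\PP_{T_j}/d\PP_{T_0})=(\mathcal A(T_0)-\mathcal A(T_j))/(2\sigma^2)$ has mean $\E_j\ell=nh/\sigma^2\leq\frac12\ln n$. By Jensen's inequality and the convexity bound $M^U\leq1+MU$,
\[
(1-\theta)\ln M-\tfrac12\ln n\leq\E_j[U\ln M-\ell]\leq\ln\E_j[M^Ue^{-\ell}]=\ln\E_0M^U\leq\theta.
\]
Therefore $\mathcal R_n(\mathcal P_{d+1})\geq h(\ln M-\frac12\ln n)/(1+\ln M)$. The result follows from $\ln M\sim\ln n$ and $h\sim\sigma^2\ln n/(2n)$. \hfill$\blacksquare$

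\paragraph{Proof of Theorem \ref{convlow}}
Write points as $(y,t)\in\R^{d-1}\times\R$, and let $K=\{(y,t)\in[0,1]^d:t\geq\|y\|^2/d\}$. Divide $[0,1]^{d-1}$ into cubes of side $1/m$, where $m=\lceil n^{1/(d+1)}\rceil$. To the centre $c$ of each cube attach the cap
\[
S_c=\Big\{(y,t):\ \frac{\|y\|^2}d\leq t<\frac{\|y\|^2-\|y-c\|^2+(2m)^{-2}}d\Big\}.
\]
On $S_c$ we have $\|y-c\|<1/(2m)$ and $t<1-3/(4d)$, so the caps are disjoint subsets of $K$. The upper limit for $t$ is affine in $y$, so removing any of the caps from $K$ leaves a member of $\mathcal C_d$. Each cap has volume $h=\gamma m^{-(d+1)}$, where
\[
\gamma=\frac1d\int_{\R^{d-1}}\big(\tfrac14-\|y\|^2\big)_+\,dy\in(0,\tfrac12].
\]

Form $G$ by removing each cap according to an independent fair coin. With probability at least $1-nh\geq1/2$, no design point falls in $S_c$. Given this event, the data are independent of the coin of $S_c$, so any estimator misclassifies each point of $S_c$ with probability $1/2$. Summing over the caps gives
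\[
\mathcal R_n(\mathcal C_d)\geq\frac{m^{d-1}h}4=\frac\gamma{4m^2}\geq\frac\gamma{16}\,n^{-2/(d+1)}.\tag*{$\blacksquare$}
\]

\paragraph{Proof of Theorem \ref{adapt}}
Fix $G$ and $r\leq R_n$, and take $W$ from Lemma \ref{key}. Put $\delta_s=|\hat P_n^{(s)}\triangle G|$ and $\Delta=W/(\kappa n)$. Since $C_2\leq2\kappa$,
\[
\delta_s\leq\tau s/3+\Delta\qquad\text{for all } s\geq r.
\]
If $\hat r\leq r$, the definition of $\hat r$ gives $\delta_{\hat r}\leq\tau r+\delta_r\leq4\tau r/3+\Delta$. If $\hat r>r$, the index $\hat r-1\geq r$ was rejected, so for some $s\geq\hat r$,
\[
\tau s<\delta_{\hat r-1}+\delta_s\leq2\tau s/3+2\Delta.
\]
Then $\tau s/3<2\Delta$, and hence $\delta_{\hat r}\leq\tau\hat r/3+\Delta\leq3\Delta$. In both cases, since $C_2\geq\kappa$,
\[
\kappa n\,\delta_{\hat r}\leq8dr\ln n+3W.
\]
Jensen's inequality gives $\E_GW\leq2^d+\lambda nb_r(G)$, which proves \eqref{oracle}.

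Now let $G\in\mathcal P_r$ with $d+1\leq r\leq\infty$, and note that $\phi_{n,r}=\min(r,\nu_n)\ln n/n\geq1/(2n)$. If $r\leq\nu_n$, apply \eqref{oracle} at $r$ and use Lemma \ref{round}. Otherwise apply it at $R_n$ and use \eqref{balance}. Each term is at most $\phi_{n,r}$ times a constant depending only on $d$ and $\sigma$, which proves \eqref{main}. \hfill$\blacksquare$

\section{Appendix: proof of the lemmas}

\paragraph{Proof of Lemma \ref{key}}
Let $Q\in\mathcal P_r^{(n)}$ attain $b_r(G)$. For a fixed polytope $P\subseteq[0,1]^d$, let $D_i$ be the $i$-th summand of $\mathcal A(P)-\mathcal A(Q)$. If $X_i\notin Q\triangle G$, then $D_i=(1\pm2\xi_i)I(X_i\in P\triangle G)$. Otherwise $D_i$ is $0$ or $-1\pm2\xi_i$. The case and the sign depend only on $X_i$. Assumption A gives $\E e^{\pm\xi_i/(2\sigma^2)}\leq e^{1/(8\sigma^2)}$, so
\[
\E_G\big[e^{-D_i/(4\sigma^2)}\,\big|\,X_i\big]\leq1-\kappa I(X_i\in P\triangle G)+\lambda I(X_i\in Q\triangle G).
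\]
By independence and $1+x\leq e^x$, the variable
\[
Z(P)=\exp\Big(\kappa n|P\triangle G|-\frac{\mathcal A(P)-\mathcal A(Q)}{4\sigma^2}\Big)
\]
has mean at most $e^{\lambda nb_r(G)}$. Define $W\geq0$ by
\[
e^W=1+\sum_{\emptyset\neq V\subseteq\Lambda}n^{-d\,\#V}Z(\conv V).
\]
The bound on $\E_Ge^W$ follows from
\[
\sum_{V\subseteq\Lambda}n^{-d\,\#V}=(1+n^{-d})^{(n+1)^d}\leq\exp(2^d).
\]
For $s\geq r$ we have $Q\in\mathcal P_s^{(n)}$, and so $\mathcal A(\hat P_n^{(s)})\leq\mathcal A(Q)$. Keeping only the term in which $V$ is the vertex set of $\hat P_n^{(s)}$ gives $e^W\geq n^{-ds}\exp(\kappa n|\hat P_n^{(s)}\triangle G|)$. \hfill$\square$

\paragraph{Proof of Lemma \ref{round}}
For compact convex sets $K,L\subseteq[0,1]^d$ and $\varepsilon>0$,
\begin{equation}\label{shell}
L\subseteq K+[-\varepsilon,\varepsilon]^d\quad\Longrightarrow\quad|L\setminus K|\leq2d\varepsilon.
\end{equation}
To see this, add the segment $[-\varepsilon,\varepsilon]$ to $K$ in each coordinate direction in turn. Each step lengthens the nonempty chords in that direction by $2\varepsilon$. By Fubini's theorem, it adds volume at most $2\varepsilon$ inside the unit cube.

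Now round the vertices of $P$ to nearest points of $\Lambda$, and let $Q$ be their convex hull. Each of $P$ and $Q$ lies in the other plus $[-\frac1{2n},\frac1{2n}]^d$. Applying \eqref{shell} twice gives $|P\triangle Q|\leq2d/n$.\footnote{Nothing changes if polytopes with empty interior are excluded from $\mathcal P_r^{(n)}$. If $|Q|=0$, then $|P|\leq d/n$, and $Q$ can be replaced by a grid simplex of volume $n^{-d}/d!$.} \hfill$\square$

\paragraph{Proof of Lemma \ref{approx}}
Note that $2d\leq4^{d-1}$. If $r<2d$, the asserted bound exceeds $1$ and is trivial. Otherwise let $k=\lfloor(r/(2d))^{1/(d-1)}\rfloor\geq r^{1/(d-1)}/8$. Divide each facet of $[-1,2]^d$ into $k^{d-1}$ equal cubes. For the centre of each cube take the nearest point of $G$, and let $P\subseteq G$ be the convex hull of these points. There are at most $2dk^{d-1}\leq r$ of them.

Let $x\in G\setminus P$, and let $p$ be its nearest point in $P$. The ray from $x$ in the direction $u=(x-p)/\|x-p\|$ meets the boundary of $[-1,2]^d$ at a point $w=x+tu$ with $t\geq1$. Some centre $z$ satisfies $\|w-z\|^2\leq(d-1)(3/(2k))^2\leq4d/k^2$. Its nearest point $y$ in $G$ belongs to $P$. The optimality conditions for the two nearest points read
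\[
\langle u,y-p\rangle\leq0,\qquad\langle z-y,x-y\rangle\leq0.
\]
The first gives $\|x-p\|\leq\langle u,x-y\rangle$. Using $t\geq1$ and then the second, we obtain
\begin{equation}\label{square}
\|x-p\|\leq\langle w-x,x-y\rangle\leq\langle w-z,x-y\rangle-\|x-y\|^2\leq\frac{\|w-z\|^2}4\leq\frac d{k^2}.
\end{equation}
By \eqref{shell}, $|G\setminus P|\leq2d^2/k^2\leq128d^2r^{-2/(d-1)}$. Finally $b_r(G)\leq b_r(P)+|G\setminus P|$, and Lemma \ref{round} applies to $P$. \hfill$\square$

\end{document}
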